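# The exact empirical sensitivity of Gaussian mean estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The empirical sensitivity of an estimator is the largest change in its output that can be caused by replacing a fraction $\eta$ of a random sample. For the mean of $N(\mu,I_d)$, Iverson, Kamath, Mouzakis and Smith proved that every estimator with mean squared error $O(d/n)$ has root-mean-square sensitivity $\Omega(\eta+\sqrt{\eta d/n})$. We show that this bound is not tight. For all $n$ and $d$, and all $\eta\ge 1/n$ bounded away from $1/2$ from below, the optimal sensitivity is, up to constant factors,
$$\sqrt{\frac{\eta d}{n}}+\eta\sqrt{\min\Big\{d,\ \log\Big(e+\frac{\sqrt{d/n}}{\eta}\Big)\Big\}} .$$
Our lower bound holds already for the expected sensitivity, and it needs no bound on the mean squared error.

## 1. Introduction

Fix integers $n,d\ge1$ and $1\le k\le n$, and put $\eta=k/n$. Let $P_\mu=N(\mu,I_d)^{\otimes n}$, with expectation $E_\mu$. Write $|\cdot|$ for the Euclidean norm and $d_H(x,y)=\#\{i:x_i\ne y_i\}$. The empirical sensitivity of a function $f$ at $x\in(\mathbb R^d)^n$ is
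$$S_k^f(x)=\sup\{|f(y)-f(x)|: d_H(x,y)\le k\}.$$

### Previous results

The best known lower bound is the main theorem of Iverson, Kamath, Mouzakis and Smith [IKMS]. If $\sup_\mu E_\mu|f-\mu|^2\le Cd/n$ and $n$ is large in terms of $C$, then
$$\sup_\mu\big(E_\mu (S_k^f)^2\big)^{1/2}\ \ge\ c(C)\,\big(\eta+\sqrt{\eta d/n}\big).\tag{1}$$

In the other direction, Chen, Ding, Majid and McKelvie [CDMM, Theorem 5.5] recover the clean sample mean from a corrupted sample. With probability $1-\beta$, their error is
$$O\Big(\eta\sqrt{\log(1/\eta)}+\sqrt{\eta\,(d+\log(1/\beta))/n}\Big).\tag{2}$$
In [IKMS] this is converted into a high-probability sensitivity bound of the same order, and the univariate median is shown to have sensitivity $O(\eta)$. By the triangle inequality, optimal robust estimators (see, e.g., [MZ]) have sensitivity $O(\eta+\sqrt{d/n})$ with high probability.

### New results

Define
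$$R=\frac{\sqrt{d/n}}{\eta}=\frac{\sqrt{nd}}{k},\qquad r(n,d,k)=\sqrt{\frac{\eta d}{n}}+\eta\sqrt{\min\{d,\log(e+R)\}} .$$

Say that a Borel map $f:(\mathbb R^d)^n\to\mathbb R^d$ *tracks the mean* if $E_\mu|f|<\infty$ for all $\mu$ and $|E_\mu f-\mu|=o(|\mu|)$ as $|\mu|\to\infty$. Every estimator with finite worst-case mean squared error tracks the mean. Some condition of this kind is needed, since multiplying $f$ by a small constant multiplies its sensitivity by that constant.

**Theorem 1.** There is a universal constant $c>0$ such that, for all $n,d\ge 1$, all $1\le k\le n$, and every $f$ that tracks the mean,
$$\sup_\mu E_\mu S_k^f\ \ge\ c\; r(n,d,k).$$

**Theorem 2.** Let $\gamma>0$ and $1\le k\le(\frac12-\gamma)n$. There is a Borel estimator $f$ with
$$\sup_\mu E_\mu|f-\mu|^2\le C\,\frac dn,\qquad \sup_\mu\big(E_\mu (S_k^f)^2\big)^{1/2}\le C_\gamma\; r(n,d,k),$$
where $C$ is universal and $C_\gamma$ depends only on $\gamma$.

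Thus $r(n,d,k)$ is the minimax rate in the problem of [IKMS]. Theorem 1 improves (1) in three ways.

- **The bound is larger, by an unbounded factor.** If $d\asymp n^a$ and $k\asymp n^b$ with $0<a\le b<(1+a)/2$, then (1) gives order $\eta$. The true rate is $\eta\sqrt{\log n}$.
- **The accuracy assumption is removed.** No finite increase in the allowed mean squared error improves the rate. The constant is universal, and $n$ is arbitrary.
- **The first moment replaces the second.**

Theorem 2 improves the known upper bounds, and it holds in the same mean-square sense as (1). For example, take $d\asymp\sqrt n$ and $\eta\asymp\sqrt{d/n}/\log n$. The previous lower and upper bounds have orders $\eta$ and $\eta\sqrt{\log n}$. The true rate is $\eta\sqrt{\log\log n}$.

For $k\ge n/2$, every $f$ that tracks the mean has $\sup_\mu E_\mu S_k^f=\infty$. Indeed, any two samples are then within distance $k$ of a common third sample, so $|E_\mu f-E_{\mu'}f|\le E_\mu S_k^f+E_{\mu'}S_k^f$ for all $\mu,\mu'$.

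Our estimator depends on $k$ and may take time exponential in $d$. We do not address the question in [IKMS] about polynomial-time estimators.

### Method

The term $\eta$ in (1) is proved by reducing to one dimension, where the median shows that nothing more is true. We instead place outliers at distance about $T\asymp\sqrt{\min\{d,\log R\}}$ in a *random* direction. An estimator can discount such outliers in one fixed direction. A second-moment calculation shows that discounting them in all directions at once requires large fluctuations on clean data. A Poincaré-type inequality (Lemma 5) shows that an insensitive estimator cannot fluctuate that much.

Several ingredients have antecedents.

- Maximal coupling, block resampling, and the comparison of a sparse shift with a global shift are used in [IKMS].
- Correlating an estimator with the score is the idea behind fingerprinting bounds [BUV, CWZ]. Hidden-direction mixtures are familiar from [DKS].
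- Lemma 3(a) is an $L^1$ Poincaré inequality of the kind proved in [T, BG]. Its proof by biased coins is in the spirit of [IHV].
- Combining truncated one-dimensional estimates over directions is a standard approach in robust estimation; see [LM].

**Conventions.** We write $A\lesssim B$ if $A\le CB$ for a universal $C$, and $A\lesssim_\gamma B$ if $C$ may depend on $\gamma$. Suprema and infima of Borel functions over Hamming balls are universally measurable, as are Hamming distances to Borel sets. Expectations are taken in completed measures.

## 2. Insensitive functions concentrate

In this section the underlying measure is $P=P_0$. By translation, the results apply to every $P_\mu$. Put
$$W(x)=\frac{|\sum_i x_i|}{\sqrt{nd}},\qquad\text{so that } EW\le1 .$$

**Lemma 3.** Let $H$ and $\Gamma$ be bounded measurable real functions with $|H(x)-H(y)|\le\Gamma(x)$ whenever $d_H(x,y)\le1$. Then:

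(a) $|\operatorname{Cov}(H,G)|\le\pi\sqrt n\,E\Gamma$ for every Borel $G$ with $|G|\le1$;

(b) $|\operatorname{Cov}(H,W)|\le2\sqrt n\,E\Gamma$.

*Proof.* Let $G$ be as in (a), or let $G=W$. Let $X,X',X''$ be independent samples, and let $\xi_1,\dots,\xi_n$ be independent Bernoulli$(p)$ variables, independent of the samples. Let $x^\xi$ have $i$th entry $x_i$ if $\xi_i=1$, and $X_i'$ otherwise. The polynomial $\phi(p)=E[H(X)G(X^\xi)]$ satisfies $\phi(1)-\phi(0)=\operatorname{Cov}(H,G)$. For $0<p<1$,
$$\phi'(p)=\sum_iE[H(X)\Delta_i(X)],\qquad \Delta_i(x)=E[G(x^\xi)\mid\xi_i=1]-E[G(x^\xi)\mid\xi_i=0].$$
The Gaussian integral of $\Delta_i$ over $x_i$ is zero. So if $X^{(i)}$ denotes $X$ with $X_i$ replaced by $X_i''$, then
$$\phi'(p)=\sum_iE\big[(H(X)-H(X^{(i)}))\,\Delta_i(X)\big].$$

(a) The functions $(\xi_i-p)/\sqrt{p(1-p)}$ are orthonormal, and their inner products with $G(x^\xi)$ are $\sqrt{p(1-p)}\,\Delta_i(x)$. Bessel's inequality gives $\sum_i\Delta_i(x)^2\le1/(p(1-p))$. Hence $|\phi'(p)|\le\sqrt{n/(p(1-p))}\,E\Gamma$. Integrate over $p$.

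(b) Here $|\Delta_i(x)|\le(|x_i|+\sqrt d)/\sqrt{nd}$. Also $|H(X)-H(X^{(i)})|\le\Gamma(X^{(i)})$, and $X^{(i)}$ is independent of $X_i$. Hence $|\phi'(p)|\le2\sqrt n\,E\Gamma$. ∎

**Lemma 4.** If $F\ge0$ is Borel and $P(F>0)\le\frac12$, then
$$E[F\,(1+W)]\lesssim(1+\sqrt n/k)\,ES_k^F .$$

*Proof.* First let $F=1_A$ with $A$ nonempty. Put $\beta=ES_k^{1_A}$ and $H=(1-d_H(\cdot,A)/k)_+$. Then
$$1_A\le H\le1_A+S_k^{1_A}.$$

Lemma 3 applies with $\Gamma=S_k^{1_A}/k$. To see this, note that $H$ is $1/k$-Lipschitz. If $S_k^{1_A}(x)=0$, then either the radius-$k$ ball about $x$ lies in $A$, or $d_H(x,A)\ge k+1$. In both cases $H$ is constant on the radius-one ball about $x$.

Since $P(A)\le\frac12$,
$$\operatorname{Cov}(H,1_A)=P(A)(1-EH)\ge P(A)(\tfrac12-\beta)\ge\tfrac12\big(P(A)-\beta\big).$$
So Lemma 3(a) gives $P(A)\le(1+2\pi\sqrt n/k)\beta$. Lemma 3(b) gives
$$E[1_AW]\le E[HW]\le P(A)+\beta+2\sqrt n\,\beta/k .$$
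This proves the lemma for indicators.

For general $F$, apply this to $A=\{F>u\}$ and integrate over $u>0$. Let $\underline F(x)$ and $\overline F(x)$ be the infimum and supremum of $F$ on the radius-$k$ ball about $x$. The sensitivity of $1_{\{F>u\}}$ is at most $1\{\underline F\le u<\overline F\}$. The integral of this over $u$ is $\overline F-\underline F\le2S_k^F$. ∎

**Lemma 5.** Every integrable Borel map $f:(\mathbb R^d)^n\to\mathbb R^d$ satisfies
$$E|f-Ef|\lesssim(1+R)\,ES_k^f .$$

*Proof.* Let $m=\max\{1,\lfloor k^2/(4n)\rfloor\}$. We first show that every Borel $g$ with values in $\mathbb R^m$ and $ES_k^g<\infty$ has a centre $z_0\in\mathbb R^m$ with
$$E|g-z_0|\lesssim(1+\sqrt n/k)\,ES_k^g.\tag{3}$$

If $m=1$, let $z_0$ be a median of $g$, and apply Lemma 4 to $(g-z_0)_+$ and $(z_0-g)_+$.

Suppose $m\ge2$, so that $k^2/n\ge4m$. McDiarmid's inequality [M] says that if $D$ is 1-Lipschitz for $d_H$, then each of the events $D-ED\ge t$ and $D-ED\le -t$ has probability at most $e^{-2t^2/n}$, for $t\ge0$. Take $D=d_H(\cdot,A)$ and use $(ED)^2+(k-ED)_+^2\ge k^2/2$. This gives
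$$P(A)\,P\big(d_H(X,A)>k\big)\le e^{-k^2/n}.\tag{4}$$

Fix $\sigma>ES_k^g$. Call a ball in $\mathbb R^m$ *heavy* if it contains $g(X)$ with probability at least $\frac12$. A heavy ball of radius $u$ can be covered by $5^m$ balls of radius $u/2$. One of these has a preimage $A$ with $P(A)\ge5^{-m}/2$. By (4) and Markov's inequality,
$$P(d_H(X,A)>k)\le2\cdot5^me^{-4m}\le\tfrac14,\qquad P(S_k^g>4\sigma)\le\tfrac14 .$$
So there is a heavy ball of radius $u/2+4\sigma$. Iterating, we find a heavy ball of radius $9\sigma$. Let $z_0$ be its centre and apply Lemma 4 to $(|g-z_0|-9\sigma)_+$. This gives $\min_z E|g-z|\lesssim\sigma$, and letting $\sigma\downarrow ES_k^g$ proves (3).

Now pad vectors $z\in\mathbb R^d$ with zeros and split them into $J=\lceil d/m\rceil$ blocks $z^1,\dots,z^J\in\mathbb R^m$. For independent uniform signs $\varepsilon_j$, put $\Pi_\varepsilon z=\sum_j\varepsilon_jz^j$. Then $|\Pi_\varepsilon z|\le\sqrt J|z|$. Also $E_\varepsilon|\Pi_\varepsilon z|^2=|z|^2$ and $E_\varepsilon|\Pi_\varepsilon z|^4\le3|z|^4$, so Hölder's inequality gives $E_\varepsilon|\Pi_\varepsilon z|\ge|z|/\sqrt3$.

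Let $X'$ be an independent copy of $X$. Applying (3) to each $\Pi_\varepsilon f$,
$$E|f-Ef|\le E|f(X)-f(X')|\le\sqrt3\,E_\varepsilon E|\Pi_\varepsilon f(X)-\Pi_\varepsilon f(X')|\lesssim\sqrt J\,(1+\sqrt n/k)\,ES_k^f .$$
If $k^2<4n$, then $J=d$ and $\sqrt J(1+\sqrt n/k)\le3R$. Otherwise $m\ge k^2/(8n)$, so $J\le1+8R^2$, and $1+\sqrt n/k\le\frac32$. ∎

## 3. Proof of Theorem 1

Let $f$ track the mean, and put
$$a(\mu)=E_\mu f,\qquad s=\sup_\mu E_\mu S_k^f .$$
We may assume $s<\infty$. By Lemma 5 there is a universal $C_0\ge1$ such that
$$E_\mu|f-a(\mu)|\le\Lambda:=C_0(1+R)s\quad\text{for all }\mu.\tag{5}$$
Since $f$ is integrable under every $P_\mu$, differentiation under the integral in an exponential family shows that $a$ is smooth and
$$\operatorname{div}a(\mu)=E_\mu\Big\langle f(X),\sum_i(X_i-\mu)\Big\rangle.\tag{6}$$

Throughout, $v$ and $v'$ are independent uniform unit vectors in $\mathbb R^d$, and $\rho=\langle v,v'\rangle$. The law of $\rho$ is symmetric, and
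$$E\rho^{2j}=\frac{(2j-1)!!}{d(d+2)\cdots(d+2j-2)}\le\frac{(2j-1)!!}{d^j},\qquad\text{hence}\quad Ee^{d\rho^2/4}\le\sqrt2.\tag{7}$$

We record two consequences of tracking the mean:
$$\sup_\mu\operatorname{div}a(\mu)\ge d,\qquad \sup_\mu E_v\langle v,a(\mu+tv)\rangle\ge t\quad(t>0).\tag{8}$$
To prove them, put $b(\mu)=a(\mu)-\mu$, so that $\max_{|\mu|\le L}|b(\mu)|=o(L)$. The two expressions in (8) equal
$$d+\operatorname{div}b(\mu)\qquad\text{and}\qquad t+E_v\langle v,b(\mu+tv)-b(\mu)\rangle .$$
Average them over the ball $|\mu|\le L$ and let $L\to\infty$. The first error term tends to zero by the divergence theorem. The second tends to zero because the ball and its translate by $tv$ differ in an $O(1/L)$ fraction of their volume.

### Step 1: $s\ge\sqrt{\eta d/n}$

Let $X\sim P_\mu$ and let $B\subseteq[n]$ have size $k$. Obtain $X^B$ from $X$ by resampling the entries in $B$, and put $V_B=\sum_{i\in B}(X_i-\mu)$. The vector $V_B$ is centred and independent of $X^B$. Therefore
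$$E\langle f(X),V_B\rangle=E\langle f(X)-f(X^B),V_B\rangle\le E\big[S_k^f(X^B)\,|V_B|\big]\le s\sqrt{kd}.$$
Averaging over $B$ and using (6) gives $\eta\operatorname{div}a(\mu)\le s\sqrt{kd}$. By (8),
$$s\ge\sqrt{kd}/n=\sqrt{\eta d/n}.\tag{9}$$

### Step 2: $s\gtrsim\eta/(1+R)$

Suppose $|\mu-\mu'|\le\eta$. The total variation distance between $N(\mu,I_d)$ and $N(\mu',I_d)$ is at most $\eta/\sqrt{2\pi}\le0.4\eta$. Couple $X\sim P_\mu$ and $X'\sim P_{\mu'}$ maximally in each entry. By Markov's inequality, $d_H(X,X')\le k$ with probability at least $0.6$.

Each of $S_k^f(X)$, $|f(X)-a(\mu)|$ and $|f(X')-a(\mu')|$ is at most $10\Lambda$ with probability at least $0.9$. These four events have a common point, so
$$|a(\mu)-a(\mu')|\le30\Lambda\quad\text{whenever }|\mu-\mu'|\le\eta.\tag{10}$$
Iterating (10) along a ray and using $a(\mu)=\mu+o(|\mu|)$ gives $\eta\le30\Lambda$. Together with (9), this proves Theorem 1 when $R<e^{12}$.

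From now on assume $R\ge e^{12}$, and define $T\ge1$ by
$$T^2=\min\{d,\tfrac1{12}\log R\}.$$
Then $\Lambda\lesssim Rs$ and $T^2\asymp\min\{d,\log(e+R)\}$. It remains to prove that $s\gtrsim\eta T$.

### Step 3: $s\gtrsim\eta T$ when $k\le\sqrt n$

By (8), it suffices to show that $\operatorname{div}a(\mu)\lesssim sd/(\eta T)$ for each $\mu$. Translate so that $\mu=0$.

**The outlier distribution.** Let $\Psi(\kappa)=Ee^{\kappa\rho}\ge1$, and fix $\kappa=T\sqrt d\le d$. Let $\chi=E_0|X_1|$. Since $E_0|X_1|^2=d$ and $E_0|X_1|^4=d(d+2)$, Hölder's inequality gives
$$1\le d/\chi^2\le1+2/d.$$
For $x\ne0$ define
$$q_v(x)=\frac{|x|}{\chi}\cdot\frac{\exp(\kappa\langle v,x/|x|\rangle)}{\Psi(\kappa)} .$$
This is a probability density with respect to $N(0,I_d)$. The factor $|x|$ makes the following average exactly linear in $x$:
$$E_v[v\,q_v(x)]=\lambda x,\qquad\lambda=\frac{\Psi'(\kappa)}{\chi\,\Psi(\kappa)}.\tag{11}$$

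We bound $\lambda$ from below. The function $y\mapsto\Psi(|y|)=E_ve^{\langle y,v\rangle}$ equals its own Laplacian, so
$$\Psi(\kappa)=\Psi''(\kappa)+(d-1)\Psi'(\kappa)/\kappa.$$
The inequality $x\cosh x\le(1+x)\sinh x$, applied at $x=\kappa|\rho|\in[0,\kappa]$, gives
$$\Psi''(\kappa)=E[\rho^2\cosh\kappa\rho]\le(1+1/\kappa)E[\rho\sinh\kappa\rho]=(1+1/\kappa)\Psi'(\kappa).$$
Hence $\Psi'(\kappa)/\Psi(\kappa)\ge\kappa/(\kappa+d)\ge\kappa/(2d)$. Since $\chi\le\sqrt d$,
$$\lambda\ge T/(2d).\tag{12}$$

Next we bound the correlation between two directions:
$$K(\rho):=E_0\big[(q_v(X_1)-1)(q_{v'}(X_1)-1)\big]=\frac d{\chi^2}h(\rho)-1,\qquad h(\rho)=\frac{\Psi(\kappa\sqrt{2+2\rho})}{\Psi(\kappa)^2}.$$
For each unit vector $\theta$ we have $E_{v,v'}e^{\kappa\langle v+v',\theta\rangle}=\Psi(\kappa)^2$. Averaging over $\theta$ gives $Eh(\rho)=1$.

By (7), $h$ is a power series in $1+\rho$ whose $j$th coefficient lies in $[0,T^{2j}/j!]$. So on $[-1,1]$,
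$$0\le h'\le T^2e^{2T^2}\le e^{3T^2}\le R^{1/4}.$$
Since $Eh(\rho)=1$ and $E|\rho|\le d^{-1/2}$, it follows that $|h(\rho)-1|\le R^{1/4}(|\rho|+d^{-1/2})$. Therefore
$$|K(\rho)|\le3|h(\rho)-1|+2/d\le5R^{1/4}\big(|\rho|+d^{-1/2}\big).\tag{13}$$

**The corruption.** Independently draw $X\sim P_0$, the direction $v$, and a uniform $k$-subset $I\subseteq[n]$. Obtain $Y$ by replacing the entries of $X$ in $I$ by independent draws from $q_v\,dN(0,I_d)$. Given $v$, the density of $Y$ with respect to $P_0$ is
$$L_v(x)=E_I\prod_{i\in I}q_v(x_i)=\sum_{A\subseteq[n]}p_{|A|}\prod_{i\in A}(q_v(x_i)-1).$$
Here $p_j\le\eta^j$ is the probability that $I$ contains a given $j$-set, and $p_1=\eta$. Let $L_v^{\ge2}$ be the part of the sum with $|A|\ge2$. By (11) and $E_vv=0$,
$$E_v[vL_v(x)]=\eta\lambda\sum_ix_i+U(x),\qquad U=E_v[vL_v^{\ge2}].\tag{14}$$

Terms indexed by different sets $A$ are orthogonal under $P_0$. Hence
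$$E_0|U|^2=E\Big[\rho\sum_{j\ge2}\binom njp_j^2K(\rho)^j\Big]\le E\big[|\rho|\,z^2e^z\big],\qquad z=\frac{k^2}n|K(\rho)| .$$
Because $k\le\sqrt n$, we have $k^2/(n\sqrt d)\le1/R$. By (13),
$$z\le\zeta\,(1+\sqrt d|\rho|),\qquad \zeta=5R^{1/4}\frac{k^2}{n\sqrt d}=5R^{-3/4}\frac{k}{\sqrt n}\le1.$$
Now (7) gives
$$E_0|U|^2\lesssim\frac{\zeta^2}{\sqrt d}=25R^{-3/2}\frac{k^2}{n\sqrt d}\le25R^{-5/2}.\tag{15}$$

**Conclusion.** Let $g$ be the projection of $f-a(0)$ onto the ball of radius $2\Lambda$ about the origin, and let
$$F=|f-a(0)-g|=(|f-a(0)|-2\Lambda)_+ .$$
Both $g$ and $F$ are 1-Lipschitz functions of $f$, so their sensitivities are at most $S_k^f$. Since $d_H(X,Y)\le k$ and $v$ is independent of $X$, (14) gives
$$s\ge E\langle v,g(Y)-g(X)\rangle=E_0\big\langle g,E_v[vL_v]\big\rangle\ge\eta\lambda\,E_0\Big\langle g,\sum_iX_i\Big\rangle-2\Lambda E_0|U| .$$
By (15), $\Lambda E_0|U|\lesssim s$. So (12) yields
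$$E_0\Big\langle g,\sum_iX_i\Big\rangle\lesssim \frac{sd}{\eta T}.$$

By (5), $P_0(F>0)\le\frac12$. Lemma 4, together with $k\le\sqrt n$ and $T\le\sqrt d$, gives
$$E_0\Big[F\,\Big|\sum_iX_i\Big|\Big]\lesssim\sqrt{nd}\cdot\frac{\sqrt n}k\,s=\frac{s\sqrt d}\eta\le\frac{sd}{\eta T}.$$
Adding the last two bounds and using (6), we get $\operatorname{div}a(0)\lesssim sd/(\eta T)$, as required.

### Step 4: $s\gtrsim\eta T$ when $k>\sqrt n$

Now $R^2<d$, so $T^2=\frac1{12}\log R$. If $kT^2\le d$, then $\eta T\le\sqrt{kd}/n\le s$ by (9). We may therefore assume that $k>d/T^2$. In particular, $k\ge R$.

**The corruption.** In this range we offset the clean mean, so that the mean of the corrupted data does not reveal $v$. Fix $\mu$, and put $p=\eta/4$ and $t=pT$. Draw $v$, then $X\sim P_{\mu-tv}$, and set
$$Y_i=X_i+T\xi_iv,$$
where the $\xi_i$ are independent Bernoulli$(p)$ variables, independent of $(v,X)$. The Chernoff bound gives
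$$\Pr(d_H(X,Y)>k)\le(e/4)^k\le(e/4)^R.\tag{16}$$

Given $v$, the $Y_i$ are independent. Each is a mixture of the laws $N(\mu+\alpha v,I_d)$, where $\alpha$ is distributed as $T(\xi_1-p)$. We have $E\alpha=0$ and $|E\alpha^j|\le pT^j$ for $j\ge2$.

Let $L_v$ now denote the density of this $Y$, given $v$, with respect to $P_\mu$. With $\alpha'$ an independent copy of $\alpha$, the Gaussian moment generating function gives
$$E_\mu[L_vL_{v'}]=Q(\rho)^n,\qquad Q(\rho)=E_{\alpha,\alpha'}e^{\alpha\alpha'\rho}=1+\sum_{j\ge2}\frac{(E\alpha^j)^2}{j!}\rho^j .$$
Put $\delta=p^2e^{T^2}$. For $0\le x\le1$,
$$0<Q(-x)\le Q(x)\le1+\delta x^2,\qquad Q(x)-Q(-x)\le2\delta x^3 .$$
Let $U=E_v[vL_v]$. By the symmetry of $\rho$ and the mean value theorem,
$$E_\mu|U|^2=E[\rho\,Q(\rho)^n]=\tfrac12E\Big[|\rho|\big(Q(|\rho|)^n-Q(-|\rho|)^n\big)\Big]\le n\delta\,E\big[\rho^4e^{n\delta\rho^2}\big].$$
Here $n\delta/d=R^{1/12-2}/16\le\frac18$. So (7) and $d>R^2$ give
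$$E_\mu|U|^2\lesssim n\delta/d^2\le R^{-3}.\tag{17}$$

**Conclusion.** Put $u=32T\Lambda\lesssim TRs$. Let $g$ be the projection of $f-a(\mu)$ onto the ball of radius $u$ about the origin, and let $F=(|f-a(\mu)|-u)_+$.

By (10), $|a(\mu-tv)-a(\mu)|\le30\Lambda\lceil T/4\rceil\le30T\Lambda$. So (5) gives $P_{\mu-tv}(F>0)\le\frac12$ for every $v$. Since $k>\sqrt n$, Lemma 4 gives $E_{\mu-tv}F\lesssim s$. Using $E_vv=0$, we obtain
$$\big|E\langle v,g(X)\rangle-E_v\langle v,a(\mu-tv)\rangle\big|\lesssim s .$$
By (16) and (17) respectively,
$$|E\langle v,g(Y)-g(X)\rangle|\le s+2u(e/4)^R\lesssim s,$$
$$|E\langle v,g(Y)\rangle|=|E_\mu\langle g,U\rangle|\lesssim uR^{-3/2}\lesssim s .$$
These three bounds show that $|E_v\langle v,a(\mu-tv)\rangle|\lesssim s$ for every $\mu$. Replace $v$ by $-v$ and apply (8). This gives $\eta T/4=t\lesssim s$ and completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

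### 4.1 A one-dimensional estimate

For $y\in\mathbb R^n$, let $M(y)=y_{(\lceil n/2\rceil)}$ be the median. For a parameter $T\ge1$, let $\psi$ be the projection of $\mathbb R$ onto $[-T,T]$, and define
$$w_T(y)=M(y)+\frac1n\sum_i\psi\big(y_i-M(y)\big).$$
This statistic is translation equivariant. Write $\varphi$ and $\Phi$ for the standard normal density and distribution function.

**Lemma 6.** Let $Z_1,\dots,Z_n$ be independent standard normal variables with average $\bar Z$. Let $\gamma>0$, let $\ell$ be an integer with $0\le\ell\le(\frac12-\gamma)n$, and let $u\ge1$. With probability at least $1-5e^{-u}$,
$$n\sup_{d_H(y,Z)\le\ell}|w_T(y)-\bar Z|\ \lesssim_\gamma\ \ell T+\frac uT+\sqrt{nu}\,e^{-T^2/16}.$$

*Proof.* Put
$$\tau(z)=z-\psi(z),\qquad M_*=\sup_{d_H(y,Z)\le\ell}|M(y)|,\qquad N=\#\{i:|Z_i|>T/2\}.$$
Fix $y$ with $d_H(y,Z)\le \ell$, and let $m=M(y)$. Then
$$n(w_T(y)-\bar Z)=\sum_i\big[\psi(y_i-m)-\psi(Z_i-m)\big]-\sum_i\tau(Z_i-m).$$
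The function $\tau$ is 1-Lipschitz and vanishes on $[-T,T]$. Comparing $m$ with its projection onto $[-T/2,T/2]$ gives
$$|\tau(z-m)-\tau(z)|\le(|m|-T/2)_++\min\{|m|,T/2\}\,1\{|z|>T/2\}.$$
Since $(|m|-T/2)_+\le m^2/(2T)$, we obtain
$$n|w_T(y)-\bar Z|\le2\ell T+\frac{nM_*^2}{2T}+\min\{M_*,T/2\}\,N+\Big|\sum_i\tau(Z_i)\Big|.\tag{18}$$
We bound the three random quantities in turn.

*The median.* If $M_*>x\ge0$, then at least $n/2-\ell$ of the $Z_i$ exceed $x$, or at least that many are below $-x$.

- If $\sqrt{u/n}\le\gamma/2$, take $x=\Phi^{-1}(\frac12+\ell/n+\sqrt{u/n})$. The argument of $\Phi^{-1}$ is at most $1-\gamma/2$, so $x\lesssim_\gamma \ell/n+\sqrt{u/n}$. By Hoeffding's inequality, each of the two events has probability at most $e^{-2u}$.
- Otherwise take $x^2=2(n+u)/(\gamma n)\lesssim_\gamma u/n$. By a union bound over subsets, each event has probability at most $2^ne^{-\gamma nx^2/2}\le e^{-u}$.

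So with probability at least $1-2e^{-u}$,
$$M_*\lesssim_\gamma\ell/n+\sqrt{u/n}.\tag{19}$$

*The count.* Since $\Pr(|Z_1|>T/2)\le2e^{-T^2/8}$, we have $Ee^{T^2N/16}\le\exp(2ne^{-T^2/16})$. So with probability at least $1-e^{-u}$,
$$N\le16\,T^{-2}\big(u+2ne^{-T^2/16}\big).\tag{20}$$

*The residual sum.* Let $0<\lambda\le T$. By symmetry and the identity $\varphi(T+x)=e^{-T^2/2-Tx}\varphi(x)$,
$$Ee^{\lambda\tau(Z_1)}=E\cosh(\lambda\tau(Z_1))\le1+\lambda^2\int_0^\infty x^2e^{\lambda x}\varphi(T+x)\,dx\le1+\tfrac12\lambda^2e^{-T^2/2}.$$
Apply the Chernoff bound with $\lambda=\min\{T,\sqrt{2u/n}\,e^{T^2/4}\}$. With probability at least $1-2e^{-u}$,
$$\Big|\sum_i\tau(Z_i)\Big|\le2u/T+\sqrt{2nu}\,e^{-T^2/4}.\tag{21}$$

When (19) and (20) hold, we have $nM_*^2/T\lesssim_\gamma\ell+u/T$ and
$$\min\{M_*,T/2\}\,N\le8u/T+32nM_*e^{-T^2/16}\lesssim_\gamma u/T+\ell+\sqrt{nu}\,e^{-T^2/16}.$$
Substituting these bounds and (21) into (18) proves the lemma. ∎

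### 4.2 The case $\log(e+R)\le d$

Set
$$T^2=d/k+16\log(e+R).$$
Then $\eta T\asymp r(n,d,k)$. Let $\mathcal V$ be a $\frac12$-net of the unit sphere with $|\mathcal V|\le5^d$, so that $|z|\le2\max_{v\in\mathcal V}|\langle v,z\rangle|$ for all $z$. For a sample $Y$, write $Y^v=(\langle v,Y_i\rangle)_{i\le n}$. Define $f(Y)$ to be the lexicographically least minimizer of
$$\theta\mapsto\max_{v\in\mathcal V}|w_T(Y^v)-\langle v,\theta\rangle| .$$
The set of minimizers is nonempty and compact. The map $f$ is semialgebraic, and hence Borel.

Let $X\sim P_\mu$ have average $\bar X$. Comparing the minimizer with $\theta=\bar X$ gives, for every $Y$,
$$|f(Y)-\bar X|\le4\max_{v\in\mathcal V}|w_T(Y^v)-\langle v,\bar X\rangle| .$$
Apply Lemma 6 in each direction $v\in\mathcal V$, with $u=2d+x$ and $x\ge0$, and take a union bound. Note that $5^de^{-2d}\le1$, that $d/T\le\sqrt{kd}$, and that $e^{-T^2/16}\le1/(e+R)$. So for each $\ell\in\{0,k\}$, with probability at least $1-5e^{-x}$,
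$$\sup_{d_H(Y,X)\le\ell}|f(Y)-\bar X|\lesssim_\gamma\frac{\ell T}n+\Big(1+\frac xd\Big)\sqrt{\frac dn}\Big(\sqrt\eta+\frac1{e+R}\Big).\tag{22}$$

For $\ell=0$ we may take $\gamma=\frac12$, so the constant is universal. Integrating the tail in (22) gives $E_\mu|f(X)-\bar X|^2\lesssim d/n$. Hence $E_\mu|f-\mu|^2\lesssim d/n$.

For $\ell=k$, we use $\sqrt{d/n}/R=\eta$ to see that the right side of (22) is $O(\eta T(1+x/d))$. Also
$$S_k^f(X)\le2\sup_{d_H(Y,X)\le k}|f(Y)-\bar X|.$$
Integrating the tail gives $(E_\mu(S_k^f)^2)^{1/2}\lesssim_\gamma\eta T\asymp r(n,d,k)$.

### 4.3 The case $\log(e+R)>d$

Here $r(n,d,k)\ge\eta\sqrt d$, and we let $f$ be the coordinatewise median. By (19) with $\ell=0$, its mean squared error is $O(d/n)$.

For the sensitivity we use a second-moment version of the spacing argument in [IKMS]. Let $j=\lceil n/2\rceil$. Changing $k$ entries of a standard normal sample $Z$ leaves its median in $[Z_{(j-k)},Z_{(j+k)}]$.

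Put $U_{(i)}=\Phi(Z_{(i)})$. The Mills ratio bound gives $(\Phi^{-1})'(p)\lesssim1/p+1/(1-p)$, so
$$Z_{(i+1)}-Z_{(i)}\lesssim\log\frac{U_{(i+1)}}{U_{(i)}}+\log\frac{1-U_{(i)}}{1-U_{(i+1)}} .$$
The $U_{(i)}$ are uniform order statistics, so the two logarithms are exponential variables with means $1/i$ and $1/(n-i)$. For $j-k\le i<j+k$, both $i$ and $n-i$ are at least $\gamma n$. Minkowski's inequality gives
$$\big(E(Z_{(j+k)}-Z_{(j-k)})^2\big)^{1/2}\lesssim\eta/\gamma .$$
Summing over the $d$ coordinates yields $E_\mu(S_k^f)^2\lesssim d\eta^2/\gamma^2$. This completes the proof of Theorem 2. ∎

## References

[BG] S. Bobkov and F. Götze. Discrete isoperimetric and Poincaré-type inequalities. *Probab. Theory Related Fields* 114 (1999).

[BUV] M. Bun, J. Ullman and S. Vadhan. Fingerprinting codes and the price of approximate differential privacy. *STOC* 2014.

[CDMM] S. Chen, J. Ding, M. Majid and W. McKelvie. Computation-utility-privacy tradeoffs in Bayesian estimation. arXiv:2603.18254 (2026).

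[CWZ] T. T. Cai, Y. Wang and L. Zhang. Score attack: a lower bound technique for optimal differentially private learning. Preprint (2023).

[DKS] I. Diakonikolas, D. Kane and A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. *FOCS* 2017.

[IHV] P. Ivanisvili, R. van Handel and A. Volberg. Rademacher type and Enflo type coincide. *Ann. of Math.* 192 (2020).

[IKMS] V. Iverson, G. Kamath, A. Mouzakis and A. Smith. Robust statistical estimators with bounded empirical sensitivity. arXiv:2605.21860 (2026).

[LM] G. Lugosi and S. Mendelson. Robust multivariate mean estimation: the optimality of trimmed mean. *Ann. Statist.* 49 (2021).

[M] C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics* (1989).

[MZ] A. Minasyan and N. Zhivotovskiy. Statistically optimal robust mean and covariance estimation for anisotropic Gaussians. *Math. Stat. Learn.* 8 (2025), 33–69.

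[T] M. Talagrand. Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem. *Geom. Funct. Anal.* 3 (1993).
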